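# Isospectral billiards with different length spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transplantable billiards have the same eigenvalues and the same lengths of ordinary periodic orbits, and their diffractive paths are related by linear identities. We show that their closed diffractive orbits can nevertheless have different lengths. We construct two isospectral simple polygons such that infinitely many orbit lengths of the first do not occur in the second. At these lengths the wave trace is smooth. We also construct isospectral translation surfaces whose systoles have an arbitrarily large ratio. Finally, we establish several properties of diffractive orbits that every transplantable pair of plane polygons does share.

## 1. Introduction

Kac asked whether a plane domain is determined by the eigenvalues of its Laplacian [1]. Gordon, Webb and Wolpert [2] showed that it is not, using the method of Sunada [3]. Their example and the later ones [5, 6] are glued from mirror copies of one tile, and the eigenfunctions of one domain are transplanted to the other by a constant matrix [4].

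Trace formulas relate eigenvalues to closed orbits, so one may ask whether the lengths of these orbits can be heard. In a polygon, a corner whose angle is not of the form $\pi/n$ is *diffractive*: an orbit that reaches it may leave in any direction. At a corner of angle $\pi/n$ the orbit continues as the limit of its neighbours. The *length spectrum* $\Lambda(\mathcal B)$ is the set of lengths of all closed orbits, diffractive or not. It is discrete, and for Dirichlet or Neumann conditions the wave trace satisfies the Poisson relation

$$\operatorname{sing\,supp}\sum_n e^{it\sqrt{E_n}}\ \subset\ \{0\}\cup\pm\Lambda(\mathcal B).\tag{1}$$

Relation (1) is due to Durso, Hillairet and Wunsch; both facts are stated in [12, Theorem 7 and Lemma 8].

For transplantable pairs, the ordinary periodic orbits have the same lengths [7, 8]. Thain [8] noticed that the segments joining diffractive corners need not match. Giraud [9] reconciled this with isospectrality for a pair made of seven rectangles, through a relation between Green functions and a one-to-three correspondence between diffractive paths. He then extended it to pairs coming from finite projective spaces [10]; see also the review [11]. These results concern open paths and do not decide whether $\Lambda$ is the same for both billiards. In another direction, Koval and Vig [13] constructed smooth convex tables in which cancellations make the wave trace smooth to any prescribed finite order near an orbit length.

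We obtain the following results.

**A.** *There are two simple polygons $\mathcal B_1,\mathcal B_2$, isospectral for both Dirichlet and Neumann conditions, such that every odd multiple of $2\sin 1$ lies in $\Lambda(\mathcal B_1)\setminus\Lambda(\mathcal B_2)$. Inclusion (1) is strict for $\mathcal B_1$. If slits are allowed, each length spectrum can contain infinitely many lengths missing from the other.*

**B.** *For every odd prime $p$ there are two isospectral square-tiled translation surfaces whose systoles have ratio $p$.*

**C.** *In any transplantable pair of plane polygons, the numbers of connections between diffractive corners lying over a given trajectory of the tile agree within a factor 2, and the shortest closed orbits have the same length. If no glued side of the tile ends at an angle $\pi/n$, the whole length spectra agree.*

Section 2 sets up the formalism. Section 3 proves C, Section 4 proves A, and Section 5 proves B.

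## 2. Isospectrality and trajectories

### 2.1 Gluing and transplantation

Let the tile $K$ be a simple polygon, where vertices of angle $\pi$ are allowed. To each side $e$ we attach an involution $\sigma_e$ of $\{1,\dots,N\}$. Copies $i$ and $\sigma_e(i)$ of $K$ are glued along $e$ as mirror images. If $\sigma_e(i)=i$, this side of tile $i$ belongs to the boundary. A side with $\sigma_e=1$ is a *wall*, and the others are *glued sides*. We assume that the result is a plane polygon, possibly with slits.

We identify permutations with their matrices. Two billiards $\mathcal B_1,\mathcal B_2$ with the same tile are *transplantable* if

$$T\sigma_e^{(1)}=\sigma_e^{(2)}T\quad\text{for all } e,\tag{2}$$

with $T$ invertible. They are then isospectral for both boundary conditions [4, 5, 7]. By (2), any polynomial in the $\sigma_e$ has the same trace in both billiards. In particular, a word in the $\sigma_e$ that fixes a tile of one billiard fixes a tile of the other.

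### 2.2 Diffractive corners

Let $v$ be a vertex of $K$ of angle $\theta$, between sides $e$ and $e'$. The points of the billiard over $v$ correspond to the orbits of the group $D_v=\langle\sigma_e,\sigma_{e'}\rangle$. An orbit of $k$ tiles gives a point of angle $k\theta$. Put

$$\rho_v=(\sigma_e\sigma_{e'})^n\ \text{ if }\theta=\pi/n\ \ (n\ge1),\qquad \rho_v=0\ \text{ otherwise}.$$

Then *the copy of $v$ in tile $i$ is a diffractive corner exactly when $\rho_v$ does not fix the $i$-th basis vector.*

Indeed, if $\theta$ is not of the form $\pi/n$, then $k\theta$ is never $\pi/m$, and no copy of $v$ is an interior point. Suppose $\theta=\pi/n$. At a boundary point $\sigma_e\sigma_{e'}$ permutes the $k$ tiles cyclically, and $k\theta$ is of the form $\pi/m$ exactly when $k$ divides $n$. At an interior point $k=2n$, and $\rho_v$ fixes these tiles.

### 2.3 Trajectories

An *unfolded segment* is a straight segment together with a chain $K_0,\dots,K_m$ of copies of $K$ covering it in order. Each $K_j$ is the mirror image of $K_{j-1}$ in a side $e_j$, and the segment passes from $K_{j-1}$ to $K_j$ at a point of that side. It may spend zero time in some copies. Its *word* is $g=\sigma_{e_m}\cdots\sigma_{e_1}$. Started in tile $i$, it has a *lift* to the billiard, which ends in tile $g(i)$.

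Near any point other than a diffractive corner, the law of motion is straight motion in the local unfolding of the billiard. At a diffractive corner any continuation is allowed. So every lift is a piece of an orbit. Conversely, every piece of an orbit with no diffractive corner in its interior is a lift. We call such a piece a *leg* when both its ends are diffractive corners.

A closed orbit that meets no diffractive corner is the lift of an unfolded segment that can be repeated periodically and whose word fixes a tile. That word also fixes a tile of the other billiard. Hence *such an orbit always has a counterpart of the same length*. This is the argument of [7, 8].

## 3. What transplantation preserves

### 3.1 Connections between corners

Take an unfolded segment from a vertex $v$ to a vertex $w$, with word $g$. Let $n_\nu$ be the number of starting tiles in $\mathcal B_\nu$ for which both ends of the lift are diffractive corners. We claim that

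$$\tfrac12\,n_1\le n_2\le 2\,n_1.\tag{3}$$

Put $\rho=\rho_v$ and $\rho'=g^{-1}\rho_wg$. The $i$-th diagonal entry of $(1-\rho)(1-\rho')$ is

$$1-\rho_{ii}-\rho'_{ii}+(\rho\rho')_{ii}.$$

It vanishes if $\rho$ or $\rho'$ fixes $i$, and it equals 1 or 2 otherwise. The trace of this matrix therefore lies between $n_\nu$ and $2n_\nu$. It does not depend on $\nu$, which gives (3).

So every leg of one billiard has a counterpart of the same length joining diffractive corners of the other. The counterpart may scatter forward at further corners on its way, which accounts for the mismatch seen in [8, 9]. The factor 2 is attained in Section 4.3.

### 3.2 Equality of the length spectra

Suppose that no glued side of $K$ ends at an angle $\pi/n$. We show that $\Lambda(\mathcal B_1)=\Lambda(\mathcal B_2)$.

By Section 2.2, if one copy of a vertex is diffractive, then all its copies in both billiards are. Consider a closed orbit of $\mathcal B_1$ whose legs have words $g_1,\dots,g_q$ and end over the vertices $v_1,\dots,v_q$. Since it closes, there are $d_k\in D_{v_k}$ such that $d_qg_q\cdots d_1g_1$ fixes a tile. The same word fixes a tile of $\mathcal B_2$. Starting there and lifting the same segments gives a closed orbit of the same length. The remaining orbits were treated in Section 2.3.

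### 3.3 The shortest orbit

We now show, with no assumption on the angles, that

$$\inf\Lambda(\mathcal B_1)=\inf\Lambda(\mathcal B_2).\tag{4}$$

Let $V$ be a diffractive corner of a plane polygon. Let $S$ consist of the other corners and of the sides not ending at $V$, and let $d(V)$ be the distance from $V$ to $S$ inside the polygon. The open ball of radius $d(V)$ about $V$ is a sector.

A chord from $V$ to a nearest point $x\in S$ either ends at a diffractive corner or is perpendicular to a side. To see this when $x$ is a corner of angle $\pi/m\le\pi/2$, note that a side at $x$ not ending at $V$ makes an angle at least $\pi/2$ with the chord. So $m=2$, and the chord runs along the other side. In every case the chord can be retraced, and $2d(V)\in\Lambda$.

Any closed orbit through $V$ crosses the sector twice, so its length is at least $2d(V)$. If equality holds, the orbit must turn at its midpoint, which is therefore a nearest point of $S$. Thus:

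(∗) *If a shortest closed orbit starts at a diffractive corner, its first half is a chord that ends at a diffractive corner or is perpendicular to a side.*

Suppose that $L=\inf\Lambda(\mathcal B_1)<\inf\Lambda(\mathcal B_2)$. By Section 2.3, $L=2d(V)$ for some diffractive corner $V$ of $\mathcal B_1$. No chord of length $L/2$ joins two diffractive corners of $\mathcal B_1$, since by (3) its counterpart could be retraced in $\mathcal B_2$. So the chord from $V$ is perpendicular to a side.

Unfold this chord from tile $i$, with word $h$, so that the last copy of $K$ has a side $e$ on that perpendicular side, containing the end of the chord. Reflecting the chain in $e$ gives an unfolded segment of length $L$ from a vertex $v$ to itself. Its word $g=h^{-1}\sigma_eh$ fixes $i$. With $\rho=\rho_v$ we have

$$\operatorname{tr}\,(1-\rho)g=n_+-n_-.\tag{5}$$

Here $n_+$ counts the tiles fixed by $g$ and not by $\rho$, and $n_-$ counts those fixed by $\rho g$ and not by $g$. Each tile of either kind gives a closed orbit of length $L$ through a diffractive corner. Hence $n_+=n_-=0$ in $\mathcal B_2$. By (5), $n_-=n_+\ge1$ in $\mathcal B_1$.

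Take a tile $j$ counted by $n_-$ in $\mathcal B_1$. Its lift is a shortest closed orbit, so by (∗) its first half is perpendicular to a side. In the local unfolding at the midpoint, the line perpendicular to the orbit therefore folds onto the boundary. This line contains the side $e$ of tile $h(j)$. So $\sigma_eh(j)=h(j)$, that is $g(j)=j$, contrary to the choice of $j$. This proves (4) and completes C.

## 4. Diffractive orbits without a counterpart

### 4.1 The billiards

We use three glued sides $a,b,c$ and the gluing called $7_3$ in [5]:

$$\begin{array}{llll}\mathcal B_1:&\sigma_a=(23)(56),&\sigma_b=(12)(34),&\sigma_c=(27)(45),\\ \mathcal B_2:&\sigma_a=(12)(34),&\sigma_b=(23)(56),&\sigma_c=(27)(45).\end{array}\tag{6}$$

A matrix $T$ satisfying (2) is given in the Appendix. We identify the plane with $\mathbb C$ and put

$$\alpha=\tfrac12,\qquad \ell=2\sin2\alpha,\qquad \omega=e^{2\pi i/3}.$$

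Both of our tiles lie in the isosceles triangle $\Delta$ with vertices $O=0$, $R$ and $Y=Re^{i\alpha}$, where $R>2$. In both, $v=1$, the side $a$ is $[O,v]$, and $c=[X,Y]$ lies on the base of $\Delta$.

- *The slit tile* is $\Delta$ itself, with $X=R$ and two vertices of angle $\pi$, namely $v$ and $v'=re^{i\alpha}$, where $1<r<3/2$. Here $b=[O,v']$, while $[v,X]$ and $[v',Y]$ are walls.
- *The pentagonal tile* is $OvwXY$, where $w=1+s\omega$ with $s>0$ small, and $X$ is the point where the ray $Ow$ meets the base. Here $b=[O,Y]$, while $f=[v,w]$ and $[w,X]$ are walls. The angle at $v$ is $\pi/3$, the angle at $w$ is reflex, and the angles at $X$ and $Y$ lie between $\pi/3$ and $\pi/2$.

By Lindemann's theorem $e^{i\alpha}$ is transcendental, and $\alpha/\pi$ is irrational. In both tiles every copy of a vertex other than $v,v'$ is diffractive. A copy of $v$ is diffractive exactly when its side $a$ is glued to another tile, and likewise for $v'$ and $b$.

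Let $F$ be the algebraic closure of $\mathbb Q(e^{i\alpha})$, and let $t$ stand for $r$ or $s$. We take $t$ transcendental over $F$ and $R$ transcendental over $F(t)$, which excludes only countably many values at each step. We will use the fact that an analytic branch of an algebraic function vanishes identically if it vanishes at a point transcendental over its field of definition.

The tiles do not overlap. To check this, glue seven full copies of $\Delta$ according to (6). Tiles 1 to 4 form a fan, with tile $k$ in the sector $(k-1)\alpha\le\arg\le k\alpha$. Tiles 7 and 5 lie beyond the bases of tiles 2 and 4, in the same sectors. Tile 6 lies in the half-plane $7\alpha/2\le\arg\le7\alpha/2+\pi$, so it misses tiles 1, 2, 3 and 7. Tiles 4, 5 and 6 occupy adjacent sectors, of total angle less than $3\pi/2$, at their common vertex. The seven triangles thus form a simple polygon.

Our billiards are subsets of this polygon, glued along a tree. The pentagonal tile therefore gives two simple polygons. The slit tile gives two simply connected polygons with slits.

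Now consider the chord from $1$ to $e^{4i\alpha}$, of length $\ell$. It leaves $v$ at the angle $\pi/2-2\alpha<\pi/3$ from $a$. It crosses the rays of argument $\alpha,2\alpha,3\alpha$ at distances less than $2/3$ from $O$, the second one perpendicularly. For both tiles it is an unfolded segment from $v$ to $v$, with word

$$g=\sigma_b\sigma_a\sigma_b=\begin{cases}(14)(56)&\text{in }\mathcal B_1,\\ (13)(24)&\text{in }\mathcal B_2.\end{cases}\tag{7}$$

In $\mathcal B_1$ the diffractive corners over $v$ are $\{2,3\}$ and $\{5,6\}$, and $g$ preserves each of them. Hence

$$M\ell\in\Lambda(\mathcal B_1)\quad\text{for all }M\ge1.\tag{8}$$

In $\mathcal B_2$ the diffractive corners over $v$ are $\{1,2\}$ and $\{3,4\}$, and $g$ exchanges them. A closed orbit made of $M$ such chords then requires $M$ to be even. It remains to show that no other orbit of $\mathcal B_2$ has length $M\ell$.

### 4.2 Orbits that reach the far side

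We first show that *a closed orbit whose length lies in $F(t)$ does not touch the side $c$*.

Unfold the orbit without redundant reflections, and regard its length as a function of $R$ with the chains of reflections fixed. For a leg, this length is the distance between two unfolded vertices. For an orbit without diffractive corners, it is the translation length of the isometry taking $K_0$ to $K_m$. The function is algebraic over $F(t)$, so by hypothesis it is constant.

As $R$ increases, $c$ moves outward parallel to itself at speed $\cos(\alpha/2)$, and $X,Y$ move radially outward. All other vertices, and the lines of all other sides, stay fixed.

Let $u$ be the unit direction of the unfolded orbit. Each crossing of $c$ contributes $2\cos(\alpha/2)\,u\cdot n>0$ to the derivative of the length, where $n$ is the normal pointing into the next copy. Each end of a leg at $X$ or $Y$ also contributes a positive amount, because these corners are acute and have one radial side. There are no other contributions. So the derivative is positive if the orbit touches $c$, which proves the claim.

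### 4.3 The billiards with slits

For the slit tile, every side except $c$ lies on a ray from $O$. Between diffractive corners, an orbit avoiding $c$ unfolds about $O$ to a straight line, on which $|x|^2$ is strictly convex. A closed orbit avoiding $c$ is therefore made of legs, with ends over $O$, $v$ and $v'$. Their lengths have the form $|x-e^{ik\alpha}y|$, with $x,y\in\{0,1,r\}$ and $|k\alpha|<\pi$.

Suppose these lengths add up to $M\ell$ in $\mathcal B_2$. The equality then holds for all $r>0$. Letting $r\to\infty$ shows that no leg ends over $v'$. We are left with

$$m_0+2\sum_{j=1}^{3}m_j\sin j\alpha=2M\sin2\alpha,\tag{9}$$

where $m_0$ counts the legs between $v$ and $O$, and $m_j$ counts the chords from $1$ to $e^{2ij\alpha}$. Since $e^{i\alpha}$ is transcendental, $m_2=M$ and the other $m_j$ vanish. By (7), $M$ is even.

The same argument applies to the lengths $Mr\ell$, with $a$ and $b$ exchanged and with $r\to0$. The chord from $v'$ still crosses the glued sides, because $2r/3<1$. Thus for every odd $M$,

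$$M\ell\in\Lambda(\mathcal B_1)\setminus\Lambda(\mathcal B_2),\qquad Mr\ell\in\Lambda(\mathcal B_2)\setminus\Lambda(\mathcal B_1).\tag{10}$$

These two billiards have no corner of angle $\pi/n$, so (10) does not depend on any convention for such corners.

For the chord from $1$ to $e^{2i\alpha}$, whose word is $\sigma_b$, one finds $n_1=2$ and $n_2=4$. So (3) is sharp.

### 4.4 The simple polygons

We now take the pentagonal tile. Consider a closed orbit of $\mathcal B_2$ of length $M\ell$, projected to $K$. By Section 4.2 it avoids $c$. It also avoids the wall $[w,X]$, except possibly at $w$. Indeed, from any other point of that wall $|x|$ increases in at least one time direction, and the orbit then stays in the triangle $OXY$ until it reaches $c$.

**Pieces.** Cut the orbit at its visits to $f$ and to $O$. There are such visits, since $|x|^2$ is strictly convex between them. Each piece reflects only in $a$ and $b$, and unfolds about $O$ to a segment. For small $s$ there are three possibilities:

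- a *short* piece runs along $f$, or returns to $f$ after one reflection in $a$;
- a *long* piece of type $0$ joins $f$ to $O$;
- a *long* piece of type $j\in\{1,2,3\}$ joins, up to complex conjugation, a point within $s$ of $1$ to a point within $s$ of $e^{2ij\alpha}$.

Put $\theta_0=0$ and $\theta_j=\pi/2-j\alpha$ for $j=1,2,3$. A long piece of type $j$ arrives at $f$ in the direction $\pm\theta_j+O(s)$, and leaves $f$ in the direction $\pi\pm\theta_j+O(s)$.

**A leg contains at most one long piece.** Suppose two long pieces, of types $j$ and $j'$, succeed each other with no diffractive corner between them. In between, the orbit only reflects in $a$ and $f$, or passes through a corner of angle $\pi/3$ over $v$. These events change its direction by elements of the group $\psi\mapsto\pm\psi+2\pi k/3$. Hence

$$\theta_j\pm\theta_{j'}\equiv\pi/3+O(s)\pmod{2\pi/3}.$$

The left side takes finitely many values, each of them zero or an irrational multiple of $\pi$. So this is impossible once $s$ is below an absolute constant, as we now assume.

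A sequence of short pieces unfolds about $v$ to a straight line, and cannot continue forever. It follows that our closed orbit does meet a diffractive corner, and that each of its legs has at most one long piece.

**Lengths of the legs.** Unfold the short pieces about $v$. The vertex $v$ stays at $1$, and the images of $w$ are $1+s$, $1+s\omega$ and $1+s\omega^2$. A leg with no long piece therefore has length $s$ or $\sqrt3\,s$. Any other leg has length

$$|1+s\zeta|\qquad\text{or}\qquad\big|e^{2ij\alpha}(1+s\zeta')-(1+s\zeta)\big|,\qquad \zeta,\zeta'\in\{0,1,\omega,\omega^2\}.\tag{11}$$

The value $0$ of $\zeta$ or $\zeta'$ means that the corresponding end lies over $v$.

The sum of these lengths is $M\ell$. Since $s$ is transcendental over $F$, this identity persists when $s$ is decreased to $0$ in the formulas. At $s=0$ it becomes (9). So there are exactly $M$ legs with a long piece, all of type 2.

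Each length is a convex function of $s$, and their sum is constant. Each of them is therefore affine in $s$. A leg of type 2 has length

$$\big|\,2i\sin2\alpha+s\,(e^{2i\alpha}\zeta'-e^{-2i\alpha}\zeta)\,\big|.$$

This is affine only if $\operatorname{Re}\,e^{2i\alpha}(\zeta'-\bar\zeta)=0$. By transcendence this means $\zeta'=\bar\zeta$, and the length is then $\ell+2s\operatorname{Im}(e^{2i\alpha}\zeta')$.

Let $k_1$ and $k_2$ be the numbers of legs of length $s$ and $\sqrt3\,s$. The coefficient of $s$ in the total length must vanish:

$$2\operatorname{Im}\Big(e^{2i\alpha}\sum\zeta'\Big)+k_1+\sqrt3\,k_2=0.$$

Transcendence gives

$$k_1=k_2=0,\qquad \sum\zeta'=0.\tag{12}$$

The case $\zeta=\zeta'=1$ cannot occur. Such a leg would leave the point $1+s$ in the direction $\pi-\theta_2$, into the upper half-plane. It would have to pass through the starting point of its long piece, and hence through $f$. But it meets the line of $f$ at the distance

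$$s\,\frac{\sin\theta_2}{\sin(\pi/3-\theta_2)}$$

from $v$. This exceeds $s$, because $\pi/6<\theta_2=\pi/2-1<\pi/3$.

So every $\zeta'$ belongs to $\{0,\omega,\omega^2\}$. Taking real parts in (12) shows that they all vanish. The orbit thus consists of $M$ chords with word (7), and $M$ is even. Together with (8), this gives

$$2M\sin1\in\Lambda(\mathcal B_1)\setminus\Lambda(\mathcal B_2)\quad\text{for every odd }M.\tag{13}$$

### 4.5 The wave trace

Apply (1) to the simple polygon $\mathcal B_2$. By (13), its wave trace is $C^\infty$ near every odd multiple of $\ell$. The wave trace of $\mathcal B_1$ is the same distribution. So (1) is strict for $\mathcal B_1$, for both boundary conditions, and A is proved.

The orbits involved are simple to describe. Tiles 2 and 3 of $\mathcal B_1$ each give a chord from the corner $\{2,3\}$ perpendicular to the boundary, traversed back and forth. Tiles 5 and 6 give a triangular loop at the corner $\{5,6\}$, in its two orientations. They enter (5) with opposite signs:

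$$\operatorname{tr}\,(1-\sigma_a)g=2-2\ \text{ in }\mathcal B_1,\qquad \operatorname{tr}\,(1-\sigma_a)g=0-0\ \text{ in }\mathcal B_2.$$

Transplantation preserves the signed count, but not the existence of the orbits.

### 4.6 The rectangular pair

The billiards of [9] do not show this effect: their length spectra are equal. They are given by (6) with a rectangular tile, in which $b$ and $c$ are opposite and the side opposite to $a$ is a wall.

Diffractive corners occur only over the vertices $O=a\cap b$ and $Q=a\cap c$. Over $O$ there is one, made of the tiles $\{1,2,3,4\}$. This set is the complement of a line in the Fano plane of the Appendix, and all words preserve that plane. Over $Q$, one corner is a non-collinear triple: $\{4,5,6\}$ in $\mathcal B_1$ and $\{1,2,7\}$ in $\mathcal B_2$.

The complement of a line meets every other such complement and every non-collinear triple. So in both billiards, every unfolded segment from $O$ to $O$ lifts to a loop at the first corner. Likewise, every segment from $O$ to $Q$ lifts to a connection between the two corners just described.

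In a closed diffractive orbit of either billiard, the number of legs between $O$ and $Q$ is even. Each leg from $Q$ to $Q$ unfolds to a translate of a segment from $O$ to $O$. The corresponding lifts can therefore be concatenated, in the other billiard, into a closed orbit of the same length.

## 5. Back to translation surfaces

The *systole* of a closed surface is the length of its shortest non-contractible closed curve. Unbranched Sunada covers of a flat surface have the same geodesic lengths [14], although finer data can differ for Sunada pairs of surfaces [15, 16]. We show that branching can change the systole by an arbitrarily large factor. As in [10], the transplantation matrix is the incidence matrix $T$ of a projective plane.

Let $p$ be an odd prime. The group $PGL(3,p)$ acts on the $N=p^2+p+1$ points of the projective plane over $\mathbb F_p$, and on its $N$ lines. The matrix $T$ intertwines the two actions. It is invertible because $TT^t=pI+J$, where $J$ is the matrix of ones.

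In the torus $\mathbb R^2/\mathbb Z^2$, cut disjoint horizontal slits with rational endpoints, one for each involution of $PGL(3,p)$. Take $N$ copies of this torus. Along the slit of the involution $\tau$, glue the upper lip of copy $i$ to the lower lip of copy $\tau(i)$. The action on points gives a surface $\mathcal M_1$, and the action on lines gives $\mathcal M_2$.

These are square-tiled translation surfaces whose singularities all have angle $4\pi$. They are connected, since any two points, or any two lines, are exchanged by an involution. They are isospectral, since the orthogonal polar factor of $T$ also intertwines the two actions. Applied to the $N$ restrictions of a function, it preserves the matching conditions, the norm and the Dirichlet integral.

Fix a nonzero $z\in\mathbb F_p^2$, and let $\tau_1,\tau_2$ be the involutions extending the affine maps

$$x\mapsto-x,\qquad x\mapsto z-x.$$

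Place their slits on one horizontal line, with facing endpoints $v$ and $w$ at distance $\delta$. Take $\delta$ so small that $2p\delta<1/2$ and any other two endpoints are more than $2p\delta$ apart.

The preimage $\Gamma_\nu\subset\mathcal M_\nu$ of $[v,w]$ is a graph with $N$ edges of length $\delta$. Edge $i$ is joined to edge $\tau_1(i)$ over $v$, and to edge $\tau_2(i)$ over $w$. Its cycles are the orbits of $\langle\tau_1,\tau_2\rangle$ on which neither involution has a fixed point.

- On points, these are the orbits $\{\pm x+kz:k\in\mathbb F_p\}$ with $x\notin\mathbb F_pz$. Each has $2p$ elements.
- On lines, both involutions exchange $x+\mathbb F_pz$ and $-x+\mathbb F_pz$ for such $x$. This gives cycles with two edges.

The shortest cycles of $\Gamma_1$ and $\Gamma_2$ thus have lengths $L_1=2p\delta$ and $L_2=2\delta$. We check that these are the systoles.

A cycle makes the angle $2\pi$ on both sides at each vertex, so it is a closed local geodesic. The surfaces are nonpositively curved, and so the cycle is not contractible, by the Cartan–Hadamard theorem [17, II.4.1].

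Conversely, a closed curve in $\mathcal M_\nu$ shorter than $L_\nu$ projects into an open disc $U$ of radius $p\delta$. If $U$ contains at most one endpoint of a slit, its preimage is a union of discs, and the curve is contractible. Otherwise the endpoints in $U$ are exactly $v$ and $w$.

In that case, move each point of $U$ straight to its nearest point on $[v,w]$. This homotopy crosses no branch point, so it lifts to a deformation retraction of the preimage of $U$ onto $\Gamma_\nu$. It does not increase lengths. The curve becomes a closed curve in $\Gamma_\nu$ shorter than every cycle, and is again contractible. Therefore

$$\operatorname{sys}(\mathcal M_1)=2p\delta,\qquad\operatorname{sys}(\mathcal M_2)=2\delta,$$

which proves B.

## 6. Conclusion

Transplantation preserves the number of tiles fixed by each word. Whether a diffractive orbit closes also depends on which tiles are moved at its corners, and for a closed orbit this information can be lost in a signed sum such as (5). Three consequences have been established:

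- The Laplace spectrum of a simple plane polygon does not determine its length spectrum, and the Poisson relation can be strict at infinitely many lengths.
- For transplantable plane polygons this requires a tile angle $\pi/n$, and it never affects the shortest orbit. The pentagonal tile shows that one such angle suffices.
- The Laplace spectrum of a translation surface does not determine its systole, even up to a universal factor.

The lengths that differ in our polygons belong to diffractive orbits, and the polygons are not convex. The corresponding questions for convex polygons and for smooth domains are not addressed here.

## Appendix

For the gluings (6) one can take

$$T=\begin{pmatrix}0&0&1&1&1&0&0\\0&1&0&1&0&1&0\\1&0&1&0&0&1&0\\1&1&0&0&1&0&0\\1&0&0&1&0&0&1\\0&1&1&0&0&0&1\\0&0&0&0&1&1&1\end{pmatrix}.$$

Its rows are the lines $345,\ 246,\ 136,\ 125,\ 147,\ 237,\ 567$ of a Fano plane, so $TT^t=2I+J$ and $T$ is invertible. The permutations $(23)(56)$, $(12)(34)$ and $(27)(45)$ of the points permute these lines, numbered in this order, as $(12)(34)$, $(23)(56)$ and $(27)(45)$ respectively. This is relation (2).
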